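# Slicing Laws of Random Probabilities: Sharp comparison inequalities and the computational price of low sample complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laws of random probabilities can be compared through the Wasserstein over Wasserstein distance, which needs exponentially many samples, or through one-dimensional projections, which need few. We determine how much is lost by projecting and how hard it is to find a good projection. On a sample space of dimension $s$, suppose that the average distance along a Matérn projection is at most $u$. Then the Wasserstein over Wasserstein distance is at most of order $(\log 1/u)^{-1/s}$, and the hierarchical IPM of Catalano and Lavenant is at most of order $(\log 1/u)^{-1-1/s}$. Both orders are exact, and no distance with polynomial sample complexity improves on the first. With $n$ samples and $T$ random projections one detects a hierarchical IPM of order $(\log n)^{-1}(\log T)^{-1/s}$, which is optimal among statistical query algorithms. Finally, the hierarchical IPM is NP-hard to compute already on the interval. Under the Satisfiability Hypothesis, its parametric rate becomes logarithmic for every polynomial-time estimator.

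## 1 Introduction

This paper concerns distances on $\mathcal P(\mathcal P(\mathbb X))$, the space of laws of random probabilities on a set $\mathbb X$. Nonparametric priors and posteriors belong to this space, as do populations of documents, images and point clouds. Its reference geometry is the Wasserstein over Wasserstein distance $\mathcal W_{\mathcal W}$ (Nguyen, 2016).

Catalano and Lavenant (2024) showed that empirical laws can converge in $\mathcal W_{\mathcal W}$ more slowly than any power of the sample size. As a remedy they introduced the hierarchical integral probability metric (HIPM) $d_{\rm Lip}$, the largest Wasserstein distance between the laws of two random integrals $\tilde P_1(f),\tilde P_2(f)$ over 1-Lipschitz $f$. It has the same topology and a polynomial rate. Their algorithm for it is restricted to the line and has no guarantee, and they left open how the two distances differ. Three questions decide whether projections solve the original problem.

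1. *Strength.* How large can $\mathcal W_{\mathcal W}$ be when the projections are close? Could another distance with a polynomial rate control it better?
2. *Choice of the projection.* How much is lost by drawing $f$ at random instead of optimizing it?
3. *Computation.* Which rates can be reached in a given running time?

In $\mathbb R^d$ the comparison between Wasserstein and sliced distances goes back at least to Bonnotte (2013). It is of Hölder type, and the optimal exponents are now known (Bobkov and Götze, 2024; Carlier et al., 2025; Niles-Weed and Shkrob, 2026; Zighem, 2026). They tend to zero with the dimension, so they give no modulus on $\mathcal P(\mathbb X)$. Random slicing in infinite dimension was developed by Han (2023) and by Piening and Beinert (2025), who prove topological equivalence with $\mathcal W_{\mathcal W}$ for a fixed number of atoms. Closest to us, Akbari et al. (2026) average over a random $f$, under the name *vertical slicing*, and obtain dimension-free sampling rates. We know of no earlier quantitative bound on $\mathcal W_{\mathcal W}$ or $d_{\rm Lip}$ in terms of such an average. On the computational side, Niles-Weed and Rigollet (2022) give a statistical query lower bound for the spiked transport model, and Wang et al. (2024) prove NP-hardness of the kernel max-sliced 2-Wasserstein distance.

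We answer the three questions. The main result, Theorem 3.1, bounds $d_{\rm Lip}$ and $\mathcal W_{\mathcal W}$ by any upper quantile of the distance along one Gaussian projection, with no logarithmic loss. A random $f$ is very unlikely to be close to the best one. The proof shows, by analytic continuation in $f$, that it only has to match the best one at a coarse scale.

Our contributions are thus i) the exact moduli of continuity between $\mathcal W_{\mathcal W}$, the HIPM and the sliced distance (Section 3); ii) the exact trade-off between samples and queries in two-sample testing (Section 4); iii) the computational complexity of the HIPM in every dimension (Section 5); iv) a proof that no other class of test functions restores a polynomial rate for efficient query algorithms, even in testing fit to a Dirichlet process (Section 6).

## 2 Background and main definition

Let $\mathbb X\subset[0,1]^d$ be compact, with covering numbers satisfying, for some $s>0$,
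$$
c\rho^{-s}\le \mathcal N(\rho)\le C\rho^{-s},\qquad 0<\rho\le1. \tag{1}
$$
For the cube $s=d$, and for a compact submanifold $s$ is its dimension. Our upper bounds use only the second inequality. The constants $c,C>0$ may change from line to line. Unless stated otherwise, they depend only on $\mathbb X$ and on the law of the process $G$ below.

We write $P(f)=\int f\,dP$, and $\mathcal W$ for the Wasserstein distance of order 1. We denote by $\mathrm{Lip}_1$ the 1-Lipschitz functions on $\mathbb X$ that vanish at a fixed point $x_0$. Given $\mathbb Q_1,\mathbb Q_2\in\mathcal P(\mathcal P(\mathbb X))$ and $\tilde P_i\sim\mathbb Q_i$, set
$$
w(f)=\mathcal W\big(\mathcal L(\tilde P_1(f)),\mathcal L(\tilde P_2(f))\big).
$$
Then $w(af+b)=|a|w(f)$ and $|w(f)-w(f')|\le2\|f-f'\|_\infty$.

**Definition 2.1.** For a random continuous function $G$ on $\mathbb X$, let
$$
\mathcal W_{\mathcal W}=\inf\mathbb E\,\mathcal W(\tilde P_1,\tilde P_2),\qquad d_{\rm Lip}=\sup_{f\in \mathrm{Lip}_1}w(f),\qquad d_G=\mathbb E\,w(G),
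$$
where the infimum runs over couplings of $\mathbb Q_1$ and $\mathbb Q_2$.

The third quantity is the vertical sliced distance of order 1. Our conditions on $G$ bound the two terms of the concentration function used in the theory of Gaussian priors (van der Vaart and van Zanten, 2011).

**Definition 2.2.** Let $G$ be a centred Gaussian element of $C(\mathbb X)$ with Cameron–Martin space $\mathbb H$, scaled so that $\mathbb E\,\mathrm{Lip}(G)\le1$ and $\mathbb E\|G\|_\infty^2\le1$. We call $G$ *admissible* if there is $\beta\ge1$ such that, for all $0<\rho\le1$:

- (G1) $\mathbb P(\|G\|_\infty\le\rho^\beta)\ge \exp(-C\rho^{-s})$;
- (G2) for each $f\in\mathrm{Lip}_1$ there is $h\in\mathbb H$ with $\|f-h\|_\infty\le\rho$ and $\|h\|_{\mathbb H}\le C\rho^{1-\beta-s/2}$.

For $v$ in the grid $2^{-j}\mathbb Z^d\cap[0,1]^d$, let $\psi_{j,v}(x)=\prod_{i}(1-2^j|x_i-v_i|)_+$.

**Proposition 2.3.** *After multiplication by a constant, the following processes are admissible:*

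*(a) on $\mathbb X=[0,1]^d$, every Matérn process of regularity $\beta>1$;*

*(b) on every $\mathbb X$ satisfying (1), the series $\sum_{j\ge0}4^{-j}\sum_v\xi_{j,v}\psi_{j,v}$ with independent standard normal $\xi_{j,v}$.*

The series in (b) depends on neither $\mathbb X$ nor $s$, so the results below adapt to an unknown intrinsic dimension. From now on $G$ is admissible.

## 3 Metric properties

The scaling of $G$ and the inequality $|P(f)-P'(f)|\le\mathrm{Lip}(f)\mathcal W(P,P')$ give
$$
d_G\le d_{\rm Lip}\le\mathcal W_{\mathcal W}.
$$
Our main theorem reverses both inequalities.

**Theorem 3.1.** *Let $0<\eta\le1/2$ and $T\ge C$. If $\mathbb Q_1,\mathbb Q_2$ satisfy $\mathbb P(w(G)>\eta)\le1/T$, then*
$$
d_{\rm Lip}(\mathbb Q_1,\mathbb Q_2)\le \frac{C}{\log(1/\eta)\,(\log T)^{1/s}}+C\eta^{c}, \tag{2}
$$
$$
\mathcal W_{\mathcal W}(\mathbb Q_1,\mathbb Q_2)\le \frac{C}{\big(\log\min\{T,1/\eta\}\big)^{1/s}}. \tag{3}
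$$

For two distances $D',D$, define the modulus
$$
\omega_{D'|D}(u)=\sup\{D'(\mathbb Q_1,\mathbb Q_2):D(\mathbb Q_1,\mathbb Q_2)\le u\}.
$$

**Theorem 3.2.** *As $u\to0$,*
$$
\omega_{\mathcal W_{\mathcal W}|d_{\rm Lip}}(u)\asymp\omega_{\mathcal W_{\mathcal W}|d_G}(u)\asymp\Big(\log\frac1u\Big)^{-1/s},\qquad \omega_{d_{\rm Lip}|d_G}(u)\asymp\Big(\log\frac1u\Big)^{-1-1/s}.
$$

This is a sharp quantitative Cramér–Wold theorem for random probabilities. It shows that optimizing over $f$ improves the worst-case control of $\mathcal W_{\mathcal W}$ by at most a constant factor.

The lower bounds hold for much larger families of distances. Let $\tilde{\mathbb Q}_{(n)}$ be the empirical law of $n$ independent draws from $\mathbb Q$.

**Proposition 3.3.** *The following hold for small $u$, with $c$ depending also on $D$.*

*(a) If $\sup_{\mathbb Q}\mathbb E\,D(\tilde{\mathbb Q}_{(n)},\mathbb Q)=O(n^{-\gamma})$ for some $\gamma>0$, then $\omega_{\mathcal W_{\mathcal W}|D}(u)\ge c(\log1/u)^{-1/s}$.*

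*(b) Let $D$ be the maximum mean discrepancy of a bounded kernel on $\mathcal P(\mathbb X)$, or let $D=\mathbb E\,\mathcal W(\pi_\#\mathbb Q_1,\pi_\#\mathbb Q_2)$ for a random, possibly nonlinear, map $\pi:\mathcal P(\mathbb X)\to\mathbb R$ with $\mathbb E\|\pi\|_\infty<\infty$. Then $\omega_{d_{\rm Lip}|D}(u)\ge c(\log1/u)^{-1-1/s}$.*

## 4 Sample complexity

Let $\tilde{\mathbb Q}_{(n,m)}$ be obtained from $\tilde{\mathbb Q}_{(n)}$ by replacing each sampled probability with the empirical measure of $m$ observations from it. The first bound below is the usual one for sliced distances (Nadjahi et al., 2020; Akbari et al., 2026).

**Proposition 4.1.** *For every $\mathbb Q$, $\mathbb E\,d_G(\tilde{\mathbb Q}_{(n,m)},\mathbb Q)\le n^{-1/2}+m^{-1/2}$. Averaging $w$ over $T$ copies of $G$ gives $d_G$ with mean error at most $2T^{-1/2}$. Moreover,*
$$
\sup_{\mathbb Q}\mathbb E\,\mathcal W_{\mathcal W}(\tilde{\mathbb Q}_{(n,n)},\mathbb Q)\asymp(\log n)^{-1/s}. \tag{4}
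$$

By (4), the upper bound $\log\log n/\log n$ in Theorem 4.1 of Catalano and Lavenant (2024) cannot hold on cubes of dimension $d\ge2$. We do not use that bound.

We now limit computation as well as data. A two-sample test *detects at separation $\varepsilon$* in $D$ if, with probability at least $2/3$, it accepts whenever $\mathbb Q_1=\mathbb Q_2$ and rejects whenever $D(\mathbb Q_1,\mathbb Q_2)\ge\varepsilon$.

In the statistical query model (Kearns, 1998), a randomized algorithm adaptively chooses measurable functions $\phi:\mathcal P(\mathbb X)\to[-1,1]$. For each of them it receives $\mathbb Q_1(\phi)$ and $\mathbb Q_2(\phi)$ up to arbitrary errors of size at most $n^{-1/2}$, the accuracy of an average over $n$ draws. The number of queries stands for running time.

The *random slicing test* draws $T$ independent copies $G_r$ of $G$ and $T$ independent thresholds $y_r$, uniform on $[-n^{1/8},n^{1/8}]$. It sets $\phi_r(P)=\mathbf 1\{P(G_r)\le y_r\}$, and rejects if the estimates of $\mathbb Q_1(\phi_r)$ and $\mathbb Q_2(\phi_r)$ differ by more than $n^{-1/4}$ for some $r$. The estimates may be answers to queries, or averages under independent empirical laws $\tilde{\mathbb Q}_{i,(n,m)}$ with $m\ge n$.

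**Theorem 4.2.** *Let $n\ge C$ and $n\le T\le\exp(n^c)$, and set*
$$
\varepsilon(n,T)=\frac1{\log n\,(\log T)^{1/s}}.
$$

*(a) The random slicing test detects at separation $C\varepsilon(n,T)$ in $d_{\rm Lip}$.*

*(b) No algorithm making $T$ statistical queries detects at separation $c\,\varepsilon(n,T)$ in $d_{\rm Lip}$.*

*(c) The random slicing test detects at separation $C(\log n)^{-1/s}$ in $\mathcal W_{\mathcal W}$. No test based on $n$ draws from each law, whatever its running time, detects at separation $c(\log n)^{-1/s}$.*

With polynomially many queries, the resolution in the HIPM is therefore $(\log n)^{-1-1/s}$. This is exactly one factor $\log n$ finer than the resolution in $\mathcal W_{\mathcal W}$.

There is also evidence for this exponent outside the query model. The *noisy parity problem* asks to distinguish independent uniform samples $(a,b)\in\{0,1\}^K\times\{0,1\}$ from samples in which $a$ is uniform and $b$ is $\langle a,\sigma\rangle \bmod 2$ flipped with probability $1/4$, for an unknown $\sigma$. The best running time we know of is $\exp(O(K/\log K))$ (Blum et al., 2003).

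**Proposition 4.3.** *Let $\mathbb X=[0,1]^d$ and $\gamma>0$. A test that runs in time $T$ on samples and detects at separation $(\log T)^{-1-1/d-\gamma}$ in $d_{\rm Lip}$, for all large $T$, solves the noisy parity problem in time $\exp(O(K^{1-\gamma'}))$ for some $\gamma'>0$.*

## 5 Numerical estimation of the distances

Consider laws with finitely many atoms, each a finitely supported probability, given by rational data of total size $S$. Both $\mathcal W_{\mathcal W}$ and, for the processes of Proposition 2.3, $d_G$ can be approximated within $\varepsilon$ in time polynomial in $S$ and $1/\varepsilon$. The first is a linear program and the second is a Monte Carlo average.

For the HIPM we use the Satisfiability Hypothesis (SH) of Stearns and Hunt (1990), in its randomized form. It says that for no $\gamma>0$ does a bounded-error algorithm solve 3-SAT with $M$ clauses in time $\exp(O(M^{1-\gamma}))$. The recent refutations of the Exponential Time Hypothesis leave this weaker hypothesis open (MIT Hardness Group, 2026).

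**Theorem 5.1.** *Let $\mathbb X=[0,1]^d$, with $d\ge1$ fixed.*

*(a) One can compute $d_{\rm Lip}$ within $\varepsilon$ in time $\exp(C\varepsilon^{-d})S^{O(1)}$. From samples, one can estimate it in time $T$ with mean error $O((\log T)^{-1/d})$.*

*(b) Computing $d_{\rm Lip}$ is NP-hard, even if every probability involved has at most four atoms.*

*(c) Assume SH and let $\gamma>0$. No algorithm computes $d_{\rm Lip}$ within $\varepsilon$ in time $\exp(O(\varepsilon^{-d+\gamma}))S^{O(1)}$. No estimator running in time $T$ has worst-case mean error $O((\log T)^{-1/d-\gamma})$.*

By (4), accuracy $\varepsilon$ in $\mathcal W_{\mathcal W}$ costs $\exp(\Theta(\varepsilon^{-d}))$ samples. Under SH, the HIPM moves this cost from samples to running time and leaves the exponent $d$ unchanged.

## 6 Application: Goodness of fit to the Dirichlet process

Catalano and Lavenant define $d_{\mathcal F}=\sup_{f\in\mathcal F}w(f)$ for a general class $\mathcal F$. One might hope to recover a polynomial rate with a smaller class, or when one of the laws is a standard prior. In the query model neither helps.

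**Proposition 6.1.** *Let $\mathcal F\subset C(\mathbb X)$ be absolutely convex and separate the probabilities on $\mathbb X$. Fix $\mathbb Q_1=\mathrm{DP}(\alpha,P_0)$, where $P_0$ has support $\mathbb X$. For every $\gamma>0$ and all large $n$, no algorithm making $n$ statistical queries detects at separation $n^{-\gamma}$ in $d_{\mathcal F}$. This remains true if $\mathbb Q_2$ is known to have density at most $2$ with respect to $\mathbb Q_1$.*

Replacing $n$ by a power of $n$ covers any polynomial number of queries.

**Practical conclusions.** To compare a sampler or an approximation with its target, one can use $d_G$ with a process from Proposition 2.3. It needs only evaluations of $G$ and sorting, has a parametric rate in every dimension, and gives the best possible order of control on $\mathcal W_{\mathcal W}$. Optimizing $f$ may reveal a discrepancy in a given example. A small value returned by an efficient optimizer, however, does not certify a comparably small HIPM.

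## Limitations

The results are worst-case statements on compact spaces. We have not tracked the constants or run experiments. The lower bound in Theorem 4.2(b) is unconditional but concerns query algorithms. For general algorithms we identify only exponents, under the assumptions in Proposition 4.3 and Theorem 5.1(c). Squared-exponential processes are not covered by our analysis.

## Appendix A Proofs

Write $\nu=\mathbb Q_1-\mathbb Q_2$. Fix a Schwartz probability density $\kappa$ on $\mathbb R$ whose Fourier transform is supported in $[-1,1]$.

We say that an entire function $g$ has *type $t$* if $g(0)=0$ and $|g'(z)|\le e^{t|\operatorname{Im}z|}$. For a continuous complex-valued $u$ on $\mathbb X$, let
$$
F_g(u)=\int g(P(u))\,\nu(dP).
$$
Since $g$ is 1-Lipschitz on $\mathbb R$ and $\nu$ has total variation norm at most 2,
$$
|F_g(u)|\le w(u)\ \text{ for real }u,\qquad |F_g(u)|\le2\|u\|_\infty e^{t\|\operatorname{Im}u\|_\infty}\ \text{ for all }u. \tag{5}
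$$

### Proof of Proposition 2.3

*The Matérn process.* Its paths are $C^1$, so the scaling is possible by Fernique's theorem. Lemma 3 of van der Vaart and van Zanten (2011) states that $-\log\mathbb P(\|G\|_\infty<\epsilon)\le C\epsilon^{-d/\beta}$, which is (G1). The space $\mathbb H$ consists of the restrictions of functions in $H^{\beta+d/2}(\mathbb R^d)$. Extend $f$ to a $C$-Lipschitz function supported in a fixed ball, so that its $H^1$ norm is bounded. Mollifying at scale $c\rho$ gives (G2).

*The series.* Its Lipschitz constant is at most $C\sum_j2^{-j}\max_v|\xi_{j,v}|$, so the scaling is possible. Take $\beta=2$. At each level the $\psi_{j,v}$ form a partition of unity, and by (1) at most $C2^{js}$ of them are not identically zero on $\mathbb X$. We discard the others. Choose $J$ so that $2^{-J}$ is comparable to a small multiple of $\rho$.

Suppose that $|\xi_{j,v}|\le8^{j-J}$ for $j\le J$ and $|\xi_{j,v}|\le2^{j-J}$ for $j>J$. Then the series is bounded by $3\cdot4^{-J}$. Minus the logarithm of the probability of this event is at most
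$$
C\sum_{j\le J}2^{js}(1+J-j)+C\sum_{j>J}2^{js}e^{-4^{j-J}/2}\le C2^{Js},
$$
which proves (G1).

For (G2), extend $f$ to a 1-Lipschitz function on the cube. Let $I_jf=\sum_vf(v)\psi_{j,v}$ be its interpolant on the full grid, with $I_{-1}f=0$. Then $\|f-I_jf\|_\infty\le\sqrt d\,2^{-j}$. The interpolation spaces are nested, so $I_jf-I_{j-1}f=\sum_vc_{j,v}\psi_{j,v}$ with $|c_{j,v}|\le C2^{-j}$. Restricting to $\mathbb X$ gives
$$
\|I_Jf\|_{\mathbb H}^2\le C\sum_{j\le J}2^{js}16^j4^{-j}\le C\rho^{-2-s}.\qquad\square
$$

### Proof of Theorem 3.1: from one projection to a random one

We use the following form of the classical two-constants theorem (see Ransford, 1995, Section 4.3).

**Lemma A.1.** *Let $D$ be an open disc, $I\subset D$ a nondegenerate compact real interval, and $z_0\in D\setminus I$. There is $A\ge1$ such that every holomorphic $\varphi$ on $D$ with $|\varphi|\le M$ satisfies $|\varphi|\ge M(|\varphi(z_0)|/M)^A$ on a subset of $I$ of measure at least $|I|/2$.*

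*Proof.* Let $\mu$ be the harmonic measure of $D\setminus I$ at $z_0$. Lebesgue measure on $I$ is absolutely continuous with respect to $\mu$. Hence there is $A\ge1$ such that $\mu(E)\ge1/A$ whenever $E\subset I$ and $|E|\ge|I|/2$.

We may assume $\varphi(z_0)\ne0$. The function $U=\log(|\varphi|/M)$ is subharmonic and nonpositive, so $U(z_0)\le\int_EU\,d\mu$ for every measurable $E\subset I$. If $E=\{y\in I:U(y)<AU(z_0)\}$ had measure at least $|I|/2$, we would get $U(z_0)<A\mu(E)U(z_0)\le U(z_0)$, a contradiction. $\square$

The next lemma is the core of the paper. Its first step uses an analytic family, as in the interpolation method of Stein (1956). Its conclusion is an infinite-dimensional relative of the comparison between sup norms and moments of polynomials in Barvinok (2002).

**Lemma A.2.** *For $f\in\mathrm{Lip}_1$, $g$ of type $t$ and $0<\rho\le1$,*
$$
\mathbb P\Big(w(G)\ge c\,\rho^{\beta-1}|F_g(f)|^{C}e^{-Ct\rho}\Big)\ge\exp(-C_0\rho^{-s}),
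$$
*where the constants do not depend on $f,g,t,\rho$ or $\nu$.*

*Proof.* Write $F=F_g$, $b=\beta-1+s/2$ and $M=2(\sqrt d+13)e^{9t\rho}$.

*Step 1: damping the fine scales of $f$.* By (G2) there are $f_j\in\mathbb H$, $j\ge0$, with $\|f-f_j\|_\infty\le2^{-j}\rho$ and $\|f_j\|_{\mathbb H}\le C(2^j/\rho)^b$. Define
$$
h_z=f_0+\sum_{j\ge1}z^j(f_j-f_{j-1}),\qquad|z|<3/2.
$$
Then $h_1=f$, and
$$
\|h_z-f_0\|_\infty\le3\rho\sum_{j\ge1}(3/4)^j=9\rho.
$$
Thus $\|h_z\|_\infty\le\sqrt d+10$ and $\|\operatorname{Im}h_z\|_\infty\le9\rho$. By (5), the holomorphic function $z\mapsto F(h_z)$ is bounded by $M$.

Apply Lemma A.1 with $z_0=1$ and $I=[0,2^{-b-1}]$. It gives $z\in I$ such that the real function $h=h_z$ satisfies
$$
|F(h)|\ge M\big(|F(f)|/M\big)^{A_1}.
$$
Since $z2^b\le1/2$, the series converges in $\mathbb H$ and $\|h\|_{\mathbb H}\le C\rho^{-b}$.

*Step 2: adding a perturbation.* Let $\lambda=\rho^{\beta-1}$ and $B=\{u\in C(\mathbb X):\|u\|_\infty\le\rho^\beta\}$. For $u\in B$ we have $\|u/\lambda\|_\infty\le\rho$, so $z\mapsto F(h+zu/\lambda)$ is bounded by $M$ on $|z|<3$. Lemma A.1 with $z_0=0$ and $I=[1,2]$ shows that
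$$
|F(h+yu/\lambda)|\ge\vartheta:=M\big(|F(f)|/M\big)^{A_1A_2}
$$
for at least half of the $y\in[1,2]$. By Fubini's theorem there is a single $y\in[1,2]$ for which the set $E=\{u\in B:|F(h+yu/\lambda)|\ge\vartheta\}$ satisfies
$$
\mathbb P(G\in E)\ge\tfrac12\mathbb P(G\in B)\ge e^{-C\rho^{-s}},
$$
where the last step is (G1).

*Step 3: translating the Gaussian measure.* Let $k=\lambda h/y$, so that $\|k\|_{\mathbb H}^2\le C\rho^{-s}$. For $u\in E$, homogeneity of $w$ and (5) give
$$
w(u+k)=\frac\lambda y\,w(h+yu/\lambda)\ge\frac{\lambda\vartheta}2.
$$
By the Cameron–Martin formula, the law of $G+k$ has a density with respect to the law of $G$, with second moment $e^{\|k\|_{\mathbb H}^2}$. The Cauchy–Schwarz inequality then yields
$$
\mathbb P(G\in E)^2=\mathbb P(G+k\in E+k)^2\le e^{\|k\|^2_{\mathbb H}}\,\mathbb P(G\in E+k).
$$
Hence $\mathbb P(w(G)\ge\lambda\vartheta/2)\ge e^{-C_0\rho^{-s}}$. Substituting the value of $M$ in $\vartheta$ gives the claim. $\square$

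### Proof of Theorem 3.1: the bound on the HIPM

Let $\varepsilon=d_{\rm Lip}>0$. By duality there are $f\in\mathrm{Lip}_1$ and a 1-Lipschitz $g_0:\mathbb R\to\mathbb R$ with $\int g_0(P(f))\,d\nu\ge3\varepsilon/4$. Convolving $g_0$ with $t\kappa(t\,\cdot)$ changes it by at most $C/t$ uniformly.

The derivative of the convolution is bounded by 1 and has spectrum in $[-t,t]$. It is therefore entire of exponential type at most $t$, and bounded by $e^{t|\operatorname{Im}z|}$ (Boas, 1954, Theorem 6.2.4). After subtracting a constant, we obtain $g$ of type $t=C/\varepsilon$ with $|F_g(f)|\ge\varepsilon/2$.

Take
$$
\rho=\max\big\{(2C_0/\log T)^{1/s},\ \eta^{1/(2\beta)}\big\},
$$
which is at most 1 when $T\ge e^{2C_0}$. The probability in Lemma A.2 is at least $T^{-1/2}>1/T$, so the threshold there cannot exceed $\eta$. Since $\rho^{\beta-1}\ge\eta^{1/2}$, we get
$$
c\,\varepsilon^Ce^{-C\rho/\varepsilon}\le\eta^{1/2}.
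$$
So either $c\varepsilon^C\le\eta^{1/4}$ or $e^{-C\rho/\varepsilon}\le\eta^{1/4}$. In the first case $\varepsilon\le C\eta^c$, and in the second $\varepsilon\le C\rho/\log(1/\eta)$. Both imply (2). $\square$

### Proof of Theorem 3.1: the bound on Wasserstein over Wasserstein

We follow the classical scheme of smoothing and Fourier inversion. To avoid logarithmic losses, the smoothing noise moves mass along the edges of a sparse graph.

**Lemma A.3.** *For $0<\rho\le1$ there are $f\in\mathrm{Lip}_1$ and $g$ of type $t=C\rho^{-1-s}$ such that*
$$
\mathcal W_{\mathcal W}\le C\rho+e^{C\rho^{-s}}|F_g(f)|.
$$

*Proof. Step 1: discretization.* Starting from $x_0$, let $x_i$ be a point of $\mathbb X$ farthest from $x_0,\dots,x_{i-1}$, and call this distance $r_i$. The points $x_0,\dots,x_i$ are $r_i$-separated, so (1) gives $r_i\le Ci^{-1/s}$. Let $N$ be the last index with $r_N>\rho$. If there is none, then $\operatorname{diam}\mathbb X\le2\rho$ and the lemma is trivial. Otherwise $N\le C\rho^{-s}$, and $x_0,\dots,x_N$ form a $\rho$-separated $\rho$-net.

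Normalize the functions $(2\rho-|x-x_i|)_+$ to a partition of unity $\psi_0,\dots,\psi_N$ on $\mathbb X$. Each $\psi_i$ is $C/\rho$-Lipschitz, and at most $5^d$ of them are nonzero at any point. For a 1-Lipschitz $f$, the function $If=\sum_if(x_i)\psi_i$ satisfies
$$
\|If-f\|_\infty\le2\rho,\qquad\mathrm{Lip}(If)\le C. \tag{6}
$$
For pairs with $|x-x'|\ge\rho$, the Lipschitz bound follows from the first bound. For closer pairs, it follows from
$$
If(x)-If(x')=\sum_i\big(f(x_i)-f(x)\big)\big(\psi_i(x)-\psi_i(x')\big).
$$

Set $Y(P)=(P(\psi_i))_{i=1}^N$, and let $\|y\|_*=\sup_{f\in\mathrm{Lip}_1}\sum_{i=1}^N y_if(x_i)$ on $\mathbb R^N$. By (6),
$$
\mathcal W(P,P')\le4\rho+\|Y(P)-Y(P')\|_*. \tag{7}
$$

*Step 2: smoothing.* Any $N+1$ points of $\mathbb R^d$ carry a graph with at most $C_dN$ edges in which shortest path lengths are at most twice the Euclidean distances (see Narasimhan and Smid, 2007). Let $\mathcal E$ be the edge set of such a graph on the net. Put $\tau=\rho^{-1-s}$ and
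$$
\xi=\sum_{\{i,j\}\in\mathcal E}\xi_{ij}\,\frac{e_i-e_j}{\tau|x_i-x_j|},\qquad \Sigma=\sum_{\{i,j\}\in\mathcal E}|\xi_{ij}|.
$$
Here the $\xi_{ij}$ are independent with density $\kappa$, the vectors $e_1,\dots,e_N$ are the standard basis, and $e_0=0$. Then
$$
\|\xi\|_*\le \Sigma/\tau,\qquad\|\xi\|_1\le2\rho^s\Sigma,\qquad\mathbb E\Sigma\le C\rho^{-s}.
$$
With $q=\max\{2,2/s\}$, the Marcinkiewicz–Zygmund inequality gives $\mathbb E|\Sigma-\mathbb E\Sigma|^q\le C\rho^{-sq/2}$. Hence $\mathbb P(\Sigma>\mathbb E\Sigma+\rho^{-s})\le C\rho$. Since $\|Y(P)\|_1\le1$, there is a constant $R$ such that
$$
\mathbb E\|\xi\|_*\le C\rho,\qquad\mathbb P\big(\|Y(P)+\xi\|_1>R\big)\le C\rho\quad\text{for all }P. \tag{8}
$$

Let $\mu_k$ be the law of $Y(\tilde P_k)+\xi$, with $\xi$ independent of $\tilde P_k$. Couple $\mu_1$ and $\mu_2$ maximally, and extend this by gluing to a coupling of the two pairs $(\tilde P_k,\xi)$. Apply (7) where the two sums agree, and $\mathcal W\le\sqrt d$ elsewhere. This gives
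$$
\mathcal W_{\mathcal W}\le4\rho+2\,\mathbb E\|\xi\|_*+\sqrt d\,\|\mu_1-\mu_2\|_1. \tag{9}
$$

*Step 3: Fourier inversion.* Put $\theta_0=0$. The characteristic function of $\xi$ vanishes at $\theta\in\mathbb R^N$ unless $|\theta_i-\theta_j|\le\tau|x_i-x_j|$ on every edge. It therefore vanishes outside
$$
\Theta=\{\theta:|\theta_i-\theta_j|\le2\tau|x_i-x_j|\text{ for all }i,j\}.
$$
Given the earlier coordinates, $\theta_i$ lies in an interval of length $4\tau r_i$. Thus $\operatorname{vol}\Theta\le(C\tau)^N(N!)^{-1/s}$. By Fourier inversion the $\mu_k$ have densities, which differ pointwise by at most $\Phi\operatorname{vol}\Theta$, where
$$
\Phi=\max_{\theta\in\Theta}\Big|\int e^{\mathrm i\langle\theta,Y(P)\rangle}\nu(dP)\Big|.
$$
The $\ell_1$ ball of radius $R$ has volume $(2R)^N/N!$, and $\tau=(\rho^{-s})^{1+1/s}$. So (8) gives
$$
\|\mu_1-\mu_2\|_1\le C\rho+\Big(\frac{(C\rho^{-s})^N}{N!}\Big)^{1+1/s}\Phi\le C\rho+e^{C\rho^{-s}}\Phi. \tag{10}
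$$

For a maximizing $\theta$, the function $u=\sum_i\theta_i\psi_i$ is $t$-Lipschitz with $t=C\tau$, by (6) applied to a Lipschitz extension of $\theta$. Take $f=(u-u(x_0))/t$ and $g(z)=(e^{\mathrm itz}-1)/t$. Since $\nu$ has mass zero, $\Phi=t|F_g(f)|$. As $t\le e^{C\rho^{-s}}$, the lemma follows from (8)–(10). $\square$

To prove (3), let $L=\log\min\{T,1/\eta\}$ and $\rho=(c_1L)^{-1/s}$, with $c_1<1/C_0$ to be chosen. If $c_1L<1$, the bound $\mathcal W_{\mathcal W}\le\sqrt d$ suffices.

Otherwise, apply Lemma A.2 to the pair $f,g$ of Lemma A.3. The probability there exceeds $1/T$, so its threshold is at most $\eta$. Since $t\rho=C\rho^{-s}$, this gives $|F_g(f)|\le e^{C\rho^{-s}}\eta^c$. Therefore
$$
\mathcal W_{\mathcal W}\le C\rho+e^{(Cc_1-c)L},
$$
with $c,C$ independent of $c_1$. For small $c_1$ this is $O(L^{-1/s})$. $\square$

### Proof of Proposition 3.3

By (1), for every $K$ the set $\mathbb X$ contains $r$-separated points $z_0,\dots,z_{2K+1}$, with $r=cK^{-1/s}$. We use two constructions on these points. The first is a standard packing of Wasserstein space (see Berger and Bochi, 2021).

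**Lemma A.4.** *For $n\ge2$ there is $\mathbb Q$ such that $\mathcal W_{\mathcal W}(\mathbb Q,\mathbb Q')\ge c(\log n)^{-1/s}$ for every $\mathbb Q'$ with at most $n$ atoms.*

*Proof.* Let $K=\lceil8\log 2n\rceil$, and let $\mathbb Q$ be uniform on the probabilities $P_a=\frac1K\sum_{i=1}^K\delta_{z_{2i+a_i}}$, $a\in\{0,1\}^K$. We have $\mathcal W(P_a,P_{a'})\ge r\|a-a'\|_1/K$. A ball of radius $r/8$ that contains $P_a$ thus contains only $P_{a'}$ with $\|a-a'\|_1\le K/4$. By Hoeffding's inequality, its mass is at most $e^{-K/8}\le1/(2n)$. So at least half of the mass of $\mathbb Q$ must travel a distance $r/8$. $\square$

The second construction embeds the parity example of Kearns (1998), in a sparse and noisy form. Let $1\le k\le K$, and let $a\in\{0,1\}^K$ have independent coordinates of mean $k/(2K)$. For a bit $b$, put
$$
P_{a,b}=\frac1{k+1}\Big(\sum_{i=1}^Ka_i\delta_{z_i}+b\,\delta_{z_{K+1}}+(k+1-\|a\|_1-b)\,\delta_{z_0}\Big)
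$$
if $\|a\|_1\le k$, and $P_{a,b}=\delta_{z_0}$ otherwise.

Let $\mathbb Q_*$ be the law of $P_{a,b}$ when $b$ is uniform and independent of $a$. For $\sigma\in\{0,1\}^K$, let $\mathbb Q_\sigma$ be its law when $b$ is $\langle a,\sigma\rangle\bmod2$ flipped with probability $1/4$. Write $\Delta_\sigma(\phi)=\mathbb Q_\sigma(\phi)-\mathbb Q_*(\phi)$.

**Lemma A.5.** *For every $\sigma$, $d_{\rm Lip}(\mathbb Q_\sigma,\mathbb Q_*)\ge cK^{-1/s}/k$. If $\sigma$ is uniform and $|\phi|\le1$, then*
$$
\mathbb P_\sigma\big(|\Delta_\sigma(\phi)|>e^{-k/18}\big)\le e^{-K/6}.
$$
*If $k=K$ and $\phi$ takes values in the unit ball of a Hilbert space, then $\mathbb E_\sigma\|\Delta_\sigma(\phi)\|^2\le2^{-K}$.*

*Proof.* Computing the likelihood ratio of $(a,b)$ gives
$$
\Delta_\sigma(\phi)=\tfrac12\,\mathbb E_*\big[\phi(P_{a,b})(-1)^{b+\langle a,\sigma\rangle}\big]. \tag{11}
$$
There is a 1-Lipschitz $f$ with $f(z_0)=0$, $f(z_i)=r\sigma_i$ for $1\le i\le K$, and $f(z_{K+1})=r$. Take the 1-Lipschitz function $g(y)=\frac r{\pi(k+1)}\cos(\pi(k+1)y/r)$.

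If $\|a\|_1\le k$, then $g(P_{a,b}(f))=\frac r{\pi(k+1)}(-1)^{b+\langle a,\sigma\rangle}$. Otherwise this value does not depend on $b$. Markov's inequality gives $\mathbb P(\|a\|_1\le k)\ge1/2$, so (11) yields $w(f)\ge r/(4\pi(k+1))$.

Next, raise (11) to an even power $p$, using independent copies of $(a,b)$, and average over $\sigma$. Only the terms with $a^{(1)}+\dots+a^{(p)}=0\bmod2$ survive, so
$$
\mathbb E_\sigma\Delta_\sigma(\phi)^p\le\Big(\frac{1+(1-k/K)^p}2\Big)^K.
$$
For an even $p\in[K/k,3K/k]$ this is at most $((1+e^{-1})/2)^K\le e^{-K/3}$. Markov's inequality gives the second claim. The same computation with $p=2$ and inner products gives the third. $\square$

*Part (a).* We compare sampling rates, as Bobkov and Götze (2024) do in $\mathbb R^d$. Choose $n\asymp u^{-1/\gamma}$ so that the mean of $D(\tilde{\mathbb Q}_{(n)},\mathbb Q)$ is at most $u$ for all $\mathbb Q$. For the law of Lemma A.4, some realization has $D\le u$, and every realization has $\mathcal W_{\mathcal W}\ge c(\log n)^{-1/s}$.

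*Part (b).* Take $k=K$. For a kernel, apply the last claim of Lemma A.5 to its feature map. For a sliced distance, apply it inside the formula
$$
\mathcal W(\pi_\#\mathbb Q_\sigma,\pi_\#\mathbb Q_*)=\int_{|y|\le\|\pi\|_\infty}\big|\Delta_\sigma(\mathbf 1\{\pi\le y\})\big|\,dy.
$$
In both cases some $\sigma$ has $D(\mathbb Q_\sigma,\mathbb Q_*)\le C2^{-K/2}$, while $d_{\rm Lip}\ge cK^{-1-1/s}$. Choose $K\asymp\log(1/u)$. $\square$

### Proof of Theorem 3.2

If $d_G\le u$, Markov's inequality gives $\mathbb P(w(G)>\sqrt u)\le\sqrt u$. Theorem 3.1 with $\eta=1/T=\sqrt u$, together with $d_G\le d_{\rm Lip}$, proves the three upper bounds.

Theorems 4.3 and 4.4 of Catalano and Lavenant (2024) imply that, uniformly in $\mathbb Q$,
$$
\mathbb E\,d_{\rm Lip}(\tilde{\mathbb Q}_{(n)},\mathbb Q)+\mathbb E\,d_{\rm Lip}(\tilde{\mathbb Q}_{(n,n)},\mathbb Q)\le Cn^{-1/(d+2)}. \tag{12}
$$
So Proposition 3.3(a) applies to $d_{\rm Lip}$ and to $d_G$. Proposition 3.3(b) with $\pi(P)=P(G)$ gives the remaining lower bound. $\square$

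### Proof of Proposition 4.1

Fix $f$. Replacing $P$ by the empirical measure of $m$ observations changes $P(f)$ by at most $\|f\|_\infty m^{-1/2}$ in mean. For a distribution function $H$ on $[-\|f\|_\infty,\|f\|_\infty]$, the mean Wasserstein error of $n$ draws is at most $\int\sqrt{H(1-H)/n}\le\|f\|_\infty n^{-1/2}$. Averaging over $f=G$ proves the first claim. The second follows from $w(G)\le2\|G\|_\infty$.

By the first claim, $d_G(\tilde{\mathbb Q}_{(n,n)},\mathbb Q)\le n^{-1/4}$ outside an event of probability at most $2n^{-1/4}$. Theorem 3.2 then gives the upper bound in (4), and Lemma A.4 gives the lower bound. $\square$

### Proof of Theorem 4.2

*The upper bounds.* In the query model let $\mathbb Q_i'=\mathbb Q_i$. With data, let $\mathbb Q_i'$ be the law of the empirical measure of $m$ observations from $\tilde P_i$. In both cases all $T$ estimated differences are within $n^{-1/4}$ of $\mathbb Q_1'(\phi_r)-\mathbb Q_2'(\phi_r)$, except on an event of probability at most $2Te^{-\sqrt n}$ by Hoeffding's inequality. Thus the test accepts equal laws with probability $1-o(1)$.

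Now suppose that the laws are separated as in (a) or (c). Apply Theorem 3.1 with $\eta=10n^{-1/8}$ and with $\sqrt T$ in place of $T$. If the exponent in $T\le\exp(n^c)$ is small enough, the last term of (2) is dominated by the first. We obtain $\mathbb P(w(G)>\eta)>T^{-1/2}$. By Gaussian concentration, $\mathbb P(\|G\|_\infty>n^{1/8})\le e^{-cn^{1/4}}\le T^{-1/2}/2$.

So with probability at least $T^{-1/2}/2$ we have both $w(G_r)>\eta$ and $\|G_r\|_\infty\le n^{1/8}$. On this event, passing from $\mathbb Q_i$ to $\mathbb Q_i'$ changes $w(G_r)$ by at most $2n^{1/8}m^{-1/2}$. The average over $y_r$ of $|\mathbb Q_1'(\phi_r)-\mathbb Q_2'(\phi_r)|$ is therefore at least
$$
\frac{\eta-2n^{1/8}m^{-1/2}}{2n^{1/8}}\ge4n^{-1/4}.
$$
This difference is at most 1, so it exceeds $3n^{-1/4}$ with probability at least $n^{-1/4}$ over $y_r$. Each slice thus produces such a difference with probability at least $T^{-3/4}/2$. With probability $1-o(1)$ one of the $T$ slices does, and the test rejects.

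*The lower bound (b).* In Lemma A.5 take $k=\lceil9\log n\rceil$ and $K=\lceil9\log4T\rceil$. Then $d_{\rm Lip}(\mathbb Q_\sigma,\mathbb Q_*)\ge c\,\varepsilon(n,T)$ and $e^{-k/18}\le n^{-1/2}$.

Fix the random seed of the algorithm, and run it with the exact answers for $(\mathbb Q_*,\mathbb Q_*)$. This determines its queries. The same answers are valid for $(\mathbb Q_*,\mathbb Q_\sigma)$, except for a fraction $Te^{-K/6}\le1/8$ of the $\sigma$. If the null pair is accepted with probability at least $2/3$, then some alternative is accepted with probability at least $2/3-1/8>1/3$.

*The lower bound in (c).* Take $\mathbb Q_1$ from Lemma A.4 with $n^3$ in place of $n$, and let $\mathbb Q_2$ be the empirical law of $n^3$ draws from it. These laws are always $c(\log n)^{-1/s}$ apart. Unless an index is repeated, which has probability at most $1/n$, $n$ draws from the random law $\mathbb Q_2$ are distributed as $n$ draws from $\mathbb Q_1$. No test can therefore separate the two cases. $\square$

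### Proof of Proposition 4.3

Take $k=K$ in Lemma A.5, with the $z_i$ on a regular grid. The map $(a,b)\mapsto P_{a,b}$ is computable in polynomial time. It turns the two cases of the parity problem into samples from $\mathbb Q_*$ or from $\mathbb Q_\sigma$, and we can sample $\mathbb Q_*$ ourselves. The two laws are $cK^{-1-1/d}$ apart, so the test distinguishes them once $\log T\ge CK^{(d+1)/(d+1+d\gamma)}$. $\square$

### Proof of Theorem 5.1

*Step 1: the algorithm.* Order the grid of mesh $\rho$, with $1/\rho$ an integer, along a path that starts at the origin and has steps of length $\rho$. Enumerate the at most $\exp(C\rho^{-d})$ functions $u$ on the grid with $u(0)=0$ and increments in $\{0,\pm\rho\}$ along the path. Each $f_u(x)=\min_v(u(v)+|x-v|)$ is 1-Lipschitz.

If $f$ is 1-Lipschitz and $f(0)=0$, then $u=\rho\lfloor f/\rho\rfloor$ is on the list, and $f-\rho\le f_u\le f+\sqrt d\rho$. So $\max_uw(f_u)$ is within $2\sqrt d\rho$ of $d_{\rm Lip}$, and each $w(f_u)$ is computed by sorting. For estimation, apply this to empirical laws with $n=m$ a small power of $T$ and $\rho\asymp(\log T)^{-1/d}$, and use (12). This proves (a).

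*Step 2: from clauses to cut constraints.* This step is the standard reduction to Max-Cut. Take a 3-CNF formula with $M$ clauses, and let $\mathrm{val}$ be the largest fraction of them that can be satisfied. Add one global variable $o$, and one variable $v$ for each clause $\ell_1\vee\ell_2\vee\ell_3$.

For each of the triples $(\ell_1,\ell_2,v)$ and $(\bar v,\ell_3,o)$, impose the three constraints that two of its entries differ. A triple meets two constraints if its entries are not all equal, and none otherwise. Flipping all variables changes nothing, so we may take $o$ false. The best choice of $v$ then meets four of the six constraints if the clause is satisfied, and two if it is not. Hence the largest fraction of constraints that can be met is $(1+\mathrm{val})/3$.

*Step 3: an exact formula for the HIPM.* Place the $O(M)$ literals at distinct points $x_\ell$ of a grid of mesh $r\asymp M^{-1/d}$, with $x_\ell$ adjacent to $x_{\bar\ell}$. For a constraint $\ell\ne\ell'$, let
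$$
P^+=\tfrac12(\delta_{x_\ell}+\delta_{x_{\bar\ell'}}),\qquad P^-=\tfrac12(\delta_{x_{\bar\ell}}+\delta_{x_{\ell'}}),\qquad P^0=\tfrac12(P^++P^-).
$$
Choose a constraint and a sign uniformly. Let $\mathbb Q_1$ be the law of $P^\pm$ and $\mathbb Q_2$ the law of $P^0$.

For a 1-Lipschitz $f$, put $y_\ell=(f(x_\ell)-f(x_{\bar\ell}))/r\in[-1,1]$, so that $y_{\bar\ell}=-y_\ell$. Then $P^\pm(f)-P^0(f)=\pm\frac r4(y_\ell-y_{\ell'})$, and so
$$
w(f)\le\frac r4\,\mathbb E|y_\ell-y_{\ell'}|.
$$
The right side is convex in $y$, so it is maximized at a sign vector. There it equals $r/2$ times the fraction of constraints met.

Conversely, for a sign vector $y$, the values $f(x_\ell)=ry_\ell/2$ extend to a 1-Lipschitz function. For this function $P^0(f)=0$ for every constraint, so equality holds above. Therefore
$$
d_{\rm Lip}(\mathbb Q_1,\mathbb Q_2)=\frac r6(1+\mathrm{val}),
$$
which proves (b).

*Step 4: the exponent.* The quasi-linear PCP theorem (Dinur, 2007) maps, in polynomial time, a formula with $M_0$ clauses to a 3-CNF formula with $M=M_0(\log M_0)^{O(1)}$ clauses. The new formula has $\mathrm{val}=1$ if the original is satisfiable, and $\mathrm{val}\le1-c$ otherwise. By Step 3, knowing $d_{\rm Lip}$ within $cM^{-1/d}$ decides satisfiability.

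An algorithm as in (c) would do so in time $\exp(O(M^{1-\gamma/d}))$, where we may assume $\gamma<d$. The two laws can be sampled in expected polynomial time. By Markov's inequality, an estimator as in (c) would therefore do so with bounded error in time $\exp(O(M^{1/(1+d\gamma)}))$. Both contradict SH. $\square$

### Proof of Proposition 6.1

Here the constants may also depend on $\gamma$, $\mathcal F$ and $\mathbb Q_1$. Fix an integer $K>2/\gamma$. Since $\mathcal F$ separates the probabilities on an infinite set, it contains $f_1,\dots,f_K$ such that $1,f_1,\dots,f_K$ are linearly independent. No nontrivial combination of the $f_i$ is then $P_0$-a.s. constant. Under this condition, Theorem 10 of Lijoi and Regazzini (2004) shows that $Y=(\tilde P_1(f_i))_{i\le K}$ has a Lebesgue density $p$.

Let $\chi=\min\{p,1\}$ and $V=\int\chi>0$. For $\sigma\in\{q,\dots,2q-1\}^K$, put $a_\sigma=V^{-1}\int\chi(y)\cos\langle\sigma,y\rangle\,dy$, and define a law $\mathbb Q_\sigma$ by
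$$
\frac{d\mathbb Q_\sigma}{d\mathbb Q_1}=1+\frac{\chi(Y)}{2p(Y)}\big(\cos\langle\sigma,Y\rangle-a_\sigma\big)\in[0,2].
$$

*The laws are far apart.* Use $f=\sum_i\sigma_if_i/\|\sigma\|_1\in\mathcal F$ and $g(y)=\cos(\|\sigma\|_1y)/\|\sigma\|_1$. By the Riemann–Lebesgue lemma, for large $q$,
$$
d_{\mathcal F}(\mathbb Q_\sigma,\mathbb Q_1)\ge\frac1{2\|\sigma\|_1}\Big(\int\chi(y)\cos^2\langle\sigma,y\rangle\,dy-Va_\sigma^2\Big)\ge\frac cq.
$$

*Queries cannot separate them.* For $|\phi|\le1$, let $\bar\phi(y)=\mathbb E(\phi(\tilde P_1)\mid Y=y)$ and $b=V^{-1}\int\chi\bar\phi$. Then
$$
\mathbb Q_\sigma(\phi)-\mathbb Q_1(\phi)=\frac12\int\chi(y)\big(\bar\phi(y)-b\big)\cos\langle\sigma,y\rangle\,dy.
$$
These cosines are orthogonal on any cube whose side is a multiple of $2\pi$. Take such a cube containing the support of $\chi$. By Bessel's inequality, the squares of the differences sum over $\sigma$ to at most $C$.

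Hence, for each query, the exact answer under $\mathbb Q_1$ is invalid for at most $Cn$ values of $\sigma$. Choose $q=\lceil(8Cn^2)^{1/K}\rceil$. Then $n$ queries exclude at most one eighth of the $\sigma$, and the argument for Theorem 4.2(b) applies. Since $c/q\ge n^{-\gamma}$ for large $n$, the proof is complete. $\square$
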